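# Finite-Blocklength Limits of K-Channel Gaussian Multiple-Description Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much extra rate a multiple-description code for a memoryless Gaussian source needs in dimension $L$ if its distortion constraints may fail with probability $\varepsilon$. For any number of descriptions with individual and central receivers, we show that the optimal failure probability is a chi-square tail, up to shifts of order $(\log L)/L$. This gives the complete second-order region of Ozarow's two-channel problem and of its $K$-channel extension. We also give the second-order rate in closed form for the symmetric problem with receivers of $k$ and of $K$ descriptions.

For arbitrary receivers the rate region is unknown. We nevertheless express the error exponent, and the dispersion along a set of dimensions of density one, in terms of that region. The codes are index assignments in which the admissible $K$-tuples are counted by volume.

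## I. Introduction

A multiple-description (MD) code splits a source vector into $K$ packets so that prescribed subsets of the packets yield reconstructions of prescribed quality. With two packets of rates $R_1,R_2$, a single packet must give distortion $d_1$ or $d_2$, and both together must give $d_0$. The classical theory lets the vector dimension $L$ grow without bound. We ask what a finite $L$ costs.

For the Gaussian source and squared error, the two-channel region is due to Ozarow [1] and El Gamal and Cover [2]. Chen [3] extended it to $K$ descriptions with individual and central receivers. Wang and Viswanath [4] solved the symmetric problem with two levels of receivers, using the binning of [5]. For more levels, approximations are available [6]. For discrete sources, even the Zhang–Berger two-channel region was recently shown not to be tight in general [7].

Much less is known at finite $L$. The $L^{-1/2}$ term of the rate has been found for one description [8], [9], for successive refinement [10], [11], for discrete MD coding with one deterministic reconstruction [12], and recently for the Gaussian Gray–Wyner problem [13]. For general MD coding there are one-shot achievability bounds [14] and strong converses [15]. To our knowledge, the second-order region of Ozarow's problem has remained open, as has that of every $K$-channel Gaussian problem with excess rate.

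Our construction resembles the lattice quantizers of Østergaard, Jensen and Heusdens [16]. They label source points by $K$-tuples of codewords with controlled pairwise distances, count the available tuples by a volume, and reconstruct by averaging. Only a fundamental region is labeled, and translations do the rest. They work on lattices at high resolution, and we work on spheres at any resolution. Our volume is a Gram determinant, which is accurate up to a polynomial factor in $L$, and rotations play a role similar to that of their translations.

Several standard tools are also used: covering by random group elements [17], [18], separate coding of gain and shape [19], and the second-moment method for mutual covering [20].

Section II fixes the notation and Section III constructs the labeling function. Section IV contains the main results. Section V makes them explicit in two cases, and Section VI gives numerical values. The longer proofs are in the appendices.

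## II. Preliminaries

### A. Codes and Excess Distortion

Logarithms are natural, $\langle x,y\rangle=\frac1L\sum_j x_jy_j$ on $\mathbb R^L$, and $\|x\|^2=\langle x,x\rangle$. We put $\delta_L=(\log L)/L$ and $\mathbf 1=(1,\dots,1)$.

Fix a nonempty family $\mathcal S$ of nonempty subsets of $[K]=\{1,\dots,K\}$, called receivers, and distortions $d_S>0$ for $S\in\mathcal S$. Let $d_{\min}$ be the smallest of them. A code with rates $R=(R_1,\dots,R_K)$ consists of a measurable labeling function
$$\alpha:\mathbb R^L\to[M_1]\times\dots\times[M_K],\qquad \log M_i\le LR_i,$$
and reconstructions $\hat x_S$ that depend only on the components of $\alpha(x)$ in $S$.

**Definition 2.1.** Receiver $S$ is *served* at $x$ if $\|x-\hat x_S\|^2\le d_S$. Let $X$ have independent $N(0,1)$ components. We denote by $\varepsilon^*(L,R)$ the infimum, over codes with rates $R$, of the probability that some receiver is not served at $X$.

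Let $P_L(s)=\Pr\{\|X\|^2>s\}$, and let $Q$ be the standard normal tail. The central limit theorem gives
$$P_L\big(1+z/\sqrt L+o(L^{-1/2})\big)\to Q(z/\sqrt2).\tag{1}$$

The letter $C$ denotes constants that may change from line to line. They depend only on $K$, the distortions, and fixed compact ranges of the other parameters. Estimates are asserted for all sufficiently large $L$.

### B. The Rate Region

Let $\mathcal R(s)$ be the usual rate region for variance $s$. Thus $R\in\mathcal R(s)$ if, for each $\eta>0$, some code with rates $R+\eta\mathbf 1$ has expected distortions at most $d_S+\eta$ for the memoryless $N(0,s)$ source. Define
$$s(R)=\max\{s:R\in\mathcal R(s)\}.$$

This number is positive and finite. By scaling, variance $s$ with distortions $d_S$ is equivalent to variance $1$ with distortions $d_S/s$. Time sharing therefore shows that $1/s(R)$ is convex. Hence $s(R)$ is locally Lipschitz on $(0,\infty)^K$ and has directional derivatives $s'(R;\rho)$.

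### C. Shape Codes

**Definition 2.2.** A *shape code with parameter $a$* is a code with $\|\theta-\hat\theta_S\|^2\le a\,d_S$ for all $S\in\mathcal S$ and all unit vectors $\theta$.

Our first lemma says that it is enough to label a small part of the sphere.

**Lemma 2.1.** Let $\ell\le L$. Suppose that a code of dimension $\ell$ meets the inequalities of Definition 2.2 on a fraction at least $1/L$ of the unit sphere. Then there is a shape code of dimension $\ell$ with parameter $a+C/L$, in which each $\log M_i$ is larger by at most $C\log L$.

**Lemma 2.2.** Split the $L$ coordinates into at most $K+2$ blocks. Suppose that block $m$ has dimension $\ell_m$ and a shape code with parameter $a_m$. Let $g_m$ be the norm of block $m$ of $x$, normalized by $\ell_m$. There is a code with
$$\|x-\hat x_S\|\le\Big(d_S\sum_m\frac{\ell_m}{L}a_mg_m^2\Big)^{1/2}+\frac1L\qquad\text{for }\|x\|\le L,\tag{2}$$
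and $\hat x_S=0$ otherwise. Each of its $\log M_i$ is at most the sum of those of the blocks plus $C\log L$.

*Proof.* See Appendix A for both lemmas. ∎

In particular, at an extra rate $C\delta_L$, a shape code with parameter $a$ serves every receiver on the whole ball
$$\|x\|^2\le 1/a-C/L.\tag{3}$$

## III. Construction of the Labeling Function

### A. Gaussian Points

Let $(U_0,U_1,\dots,U_K)$ be a centered nonsingular Gaussian vector with $\operatorname{Var}U_0=s$ and correlation matrix $\Phi$. For $J\subseteq\{0,\dots,K\}$ put
$$T(J)=-\tfrac12\log\det\Phi_J,\qquad T(\emptyset)=0.$$

**Definition 3.1.** A rate vector $R$ is an *elementary Gaussian point* for variance $s$ and bound $B$ if, for some such Gaussian vector and some $R'\ge0$ with $\sum_iR_i'\le B$,
$$\operatorname{Var}(U_0\mid U_S)\le d_S\qquad(S\in\mathcal S),\tag{4}$$
$$\sum_{i\in A}R_i'\ge T(A\cup\{0\})\qquad(\emptyset\ne A\subseteq[K]),\tag{5}$$
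$$\sum_{i\in A}(R_i'-R_i)\le T(S)-T(S\setminus A)\qquad(\emptyset\ne A\subseteq S\in\mathcal S).\tag{6}$$
A *Gaussian point* is a vector that dominates a convex combination of at most $K+1$ elementary ones.

These are the usual covering and binning conditions. Condition (6) is automatic when $R'=R$. By (5), $\det\Phi\ge e^{-2B}$, so the eigenvalues of $\Phi$ are bounded away from zero in terms of $B$ and $K$.

We say that the receivers are *individual and central* if $\mathcal S$ consists of the singletons and $[K]$. For this case we use Chen's theorem [3]: $\mathcal R(s)$ is the closed convex hull of the vectors $R$ that satisfy (4) and (5) with $R'=R$.

**Proposition 3.1.** For individual and central receivers, every $R$ is a Gaussian point for variance $s(R)$, with $B=\frac K2\log(s(R)/d_{\min})$.

*Proof.* See Appendix B. ∎

### B. Counting K-Tuples

Let $K+2\le\ell\le L$. We call unit vectors $(v_j)_{j\in J}$ in $\mathbb R^\ell$ *matched* if
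$$|\langle v_i,v_j\rangle-\Phi_{ij}|\le1/L\qquad(i,j\in J).$$
The source direction plays the role of $v_0$. Matching prescribes all pairwise distances within a tuple, as well as the distances from the tuple to the source.

**Lemma 3.1.** Let $J'\subseteq J$. Fix matched vectors indexed by $J'$, and draw the other vectors independently and uniformly from the sphere. The probability that the whole family is matched lies between $L^{-C}e^{-\ell(T(J)-T(J'))}$ and $L^{C}e^{-\ell(T(J)-T(J'))}$.

We label each direction by a matched $K$-tuple of codewords, and each receiver forms a weighted average of its codewords. This leads to the following result.

**Theorem 3.1.** If $R$ is a Gaussian point for variance $s$, then there is a shape code of dimension $L$ with rates $R+C\delta_L\mathbf 1$ and parameter $1/s+C/L$.

*Proof.* See Appendix B for the lemma and the theorem. ∎

## IV. Finite-Dimension Analysis

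### A. Excess-Distortion Probability

**Theorem 4.1.** Let $K$ and $\mathcal S$ be arbitrary, and let $R$ range over a compact subset of $(0,\infty)^K$.

(a) We have $\varepsilon^*(L,R)\ge(1-1/L)\,P_L\big(s(R)+C\delta_L\big)$.

(b) If $R$ is a Gaussian point for variance $s(R)$, then $\varepsilon^*(L,R+C\delta_L\mathbf 1)\le P_L\big(s(R)-C\delta_L\big)$.

(c) For fixed $R$ and $\eta>0$, we have $\varepsilon^*(L,R)\le P_L(s(R)-\eta)$ for all large $L$.

In (b) and (c), a single code serves all receivers on the entire corresponding ball.

*Proof.* See Appendix C. ∎

Parts (a) and (c), together with Cramér's theorem, give the error exponent for every set of receivers. If $s(R)>1$, then
$$-\frac1L\log\varepsilon^*(L,R)\to\frac12\big(s(R)-1-\log s(R)\big).$$

### B. Second-Order Region

**Theorem 4.2.** Let $R\in(0,\infty)^K$ satisfy $s(R)=1$, and let $\rho\in\mathbb R^K$. For arbitrary receivers,
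$$\liminf_{L\to\infty}\varepsilon^*\big(L,R+\rho/\sqrt L\big)\ge Q\big(s'(R;\rho)/\sqrt2\big).$$
For individual and central receivers, the limit exists and equality holds. In that case the second-order region for failure probability $\varepsilon$ is
$$\{\rho:\ s'(R;\rho)\ge\sqrt2\,Q^{-1}(\varepsilon)\}.$$

*Proof.* Since $s$ is locally Lipschitz,
$$s\big(R+\rho/\sqrt L+O(\delta_L)\big)=1+s'(R;\rho)/\sqrt L+o(L^{-1/2}).$$
The lower bound follows from Theorem 4.1(a) and (1). For the upper bound, apply Proposition 3.1 and Theorem 4.1(b) at $R+\rho/\sqrt L-C\delta_L\mathbf 1$. ∎

### C. Dispersion for Arbitrary Receivers

For general receivers, optimal codes might approach the rate region more slowly than $L^{-1/2}$. The dependence on $\varepsilon$ can be determined all the same. Fix a direction $w\in(0,\infty)^K$, and put
$$r(s)=\min\{r\ge0:rw\in\mathcal R(s)\},\qquad r^*(L,\varepsilon)=\inf\{r\ge0:\varepsilon^*(L,rw)\le\varepsilon\}.$$
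As a convex function of $1/s$, the function $r(s)$ is differentiable at all but countably many $s$.

**Theorem 4.3.** Let $K$ and $\mathcal S$ be arbitrary, and suppose that $r$ is differentiable at $s=1$. There are a set $\mathcal L\subseteq\mathbb N$ of density one and numbers $r_L\to r(1)$, neither depending on $\varepsilon$, such that for every $\varepsilon\in(0,1)$,
$$r^*(L,\varepsilon)=r_L+r'(1)\sqrt{2/L}\;Q^{-1}(\varepsilon)+o(L^{-1/2})\qquad(L\to\infty,\ L\in\mathcal L).$$

*Proof.* See Appendix D. ∎

In this sense the dispersion is $2r'(1)^2$, whatever the optimal first-order codes may be.

## V. Explicit Second-Order Rates

### A. Two Channels

Assume that $d_1,d_2<1$ and
$$d_1+d_2-1<d_0<(1/d_1+1/d_2-1)^{-1}.$$
This is the case in which the descriptions carry excess rate and the central constraint is effective. For $s$ near $1$, Ozarow's region [1] is given by $R_i\ge\frac12\log(s/d_i)$ and
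$$R_1+R_2\ge\sigma(s)=\max_{t\ge0}\frac12\log\frac{s(s+t)(d_0+t)}{d_0(d_1+t)(d_2+t)}.\tag{7}$$

At $s=1$, the derivative in $t$ has the sign of
$$(d_1+d_2-1-d_0)t^2+2(d_1d_2-d_0)t+(1+d_0)d_1d_2-(d_1+d_2)d_0.$$
The leading coefficient is negative and the constant term is positive. The maximizer is therefore the unique positive root $t_*$, and
$$\gamma:=\sigma'(1)=\frac12\Big(1+\frac1{1+t_*}\Big).$$

**Corollary 5.1.** Let $R$ be a boundary point of $\mathcal R(1)$. Then $\lim_L\varepsilon^*(L,R+\rho/\sqrt L)\le\varepsilon$ if and only if
$$\rho_i\ge Q^{-1}(\varepsilon)/\sqrt2\qquad\text{for each $i$ with }R_i=\tfrac12\log(1/d_i),$$
$$\rho_1+\rho_2\ge\sqrt2\,\gamma\,Q^{-1}(\varepsilon)\qquad\text{if }R_1+R_2=\sigma(1).$$

*Proof.* The derivative $s'(R;\rho)$ is the minimum of those among $2\rho_1$, $2\rho_2$ and $(\rho_1+\rho_2)/\gamma$ that belong to active constraints. Apply Theorem 4.2. ∎

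If each receiver has its own failure allowance, the allowances add up.

**Corollary 5.2.** Suppose that only the sum-rate constraint is active at $R$. Codes with rates $R+\rho/\sqrt L$ whose three receivers have limiting failure probabilities at most $\varepsilon_0,\varepsilon_1,\varepsilon_2$ exist if and only if
$$\varepsilon_0+\varepsilon_1+\varepsilon_2\ge Q\big((\rho_1+\rho_2)/(\sqrt2\gamma)\big).$$

*Proof.* Necessity follows from the union bound.

For sufficiency, note that $\sigma(1)>\frac12\log(1/d_0)$. Hence $R$ can satisfy any two of the three receivers at a variance greater than $1$, by separate coding or by successive refinement [21]. Theorem 4.1(c) gives three codes, each serving two receivers on a ball $\|x\|^2\le1+\eta$. Theorem 4.1(b) gives a fourth code, which serves all receivers on a smaller ball. The complement of the smaller ball has the limiting probability stated above.

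Divide that complement into three parts with probabilities proportional to the $\varepsilon_j$. On part $j$, use the code that omits receiver $j$. Naming the code in both descriptions costs a rate of $O(1/L)$, which is absorbed as in the proof of Theorem 4.2. ∎

### B. Two Levels of Receivers

Let $1\le k<K$. Every set of $k$ descriptions must give distortion $d_k$, and the full set must give $d_K$, where $d_K<d_k<1$. We take equal rates, so $w=\mathbf 1$. Assume the nondegenerate case
$$k(1-d_K)<K(1-d_k),\qquad K(1-d_k)d_K<k(1-d_K)d_k.\tag{8}$$

**Corollary 5.3.** For each $\varepsilon\in(0,1)$,
$$r^*(L,\varepsilon)=r(1)+\left(\frac1{2k(1-d_K)}-\frac{d_k}{2K(1-d_k)}\right)\sqrt{\frac2L}\,Q^{-1}(\varepsilon)+O(\delta_L).$$
Here, for $s$ near $1$,
$$r(s)=\frac1{2k}\log\frac{(K-k)(s-d_K)}{K(d_k-d_K)}+\frac1{2K}\log\frac{ks(d_k-d_K)}{(K-k)d_K(s-d_k)}.\tag{9}$$

*Proof.* The first-order converse of [4], in the form given in [6], states that for every $t\ge0$,
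$$r(s)\ge\frac1{2k}\log\frac{s+t}{d_k+t}+\frac1{2K}\log\frac{s(d_K+t)}{d_K(s+t)}.$$
The right side equals (9) at
$$t=\frac{k(s-d_K)d_k-K(s-d_k)d_K}{K(s-d_k)-k(s-d_K)},$$
which is positive by (8).

We next check that (9) is a Gaussian point. Put $U_i=U_0+N_i$, with exchangeable Gaussian noises independent of $U_0$. Let their average have variance $v_K$, and let $E(N_i-N_j)^2=2\Delta$. By the centroid identity of [16], the average of any $k$ noises has variance
$$v_k=v_K+\frac{K-k}{kK}\Delta.$$
Choose $v_j=sd_j/(s-d_j)$ for $j=k,K$. This determines $\Delta>0$ and gives (4).

With $h$ denoting differential entropy, set
$$R_i'=h(U_1)-\frac{h(N_{[K]})}K,\qquad R_i=\frac{h(U_{[k]})}k-\frac{h(N_{[K]})}K.$$
For exchangeable variables, successive conditional entropies are nonincreasing. This implies (5) and (6).

The covariance of $N_{[K]}$ has eigenvalues $Kv_K,\Delta,\dots,\Delta$, and that of $U_{[k]}$ has eigenvalues $k(s+v_k),\Delta,\dots,\Delta$. Hence
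$$R_i=\frac1{2k}\log\frac{k(s+v_k)}\Delta-\frac1{2K}\log\frac{Kv_K}\Delta,$$
which is (9). The rates $R'$ are bounded for $s$ near $1$.

The function (9) is smooth, and its derivative at $1$ is the stated coefficient, which is positive by (8). Theorem 4.1(a) and (b) now give $r^*(L,\varepsilon)=r(s_L)+O(\delta_L)$, where $P_L(s_L)=\varepsilon$. Finally, the Berry–Esseen theorem gives $s_L=1+\sqrt{2/L}\,Q^{-1}(\varepsilon)+O(1/L)$. ∎

## VI. Numerical Evaluation

Table I evaluates Corollary 5.3 for $d_k=0.1$ and $d_K=0.01$. The last column is the second-order term at $L=1000$ and $\varepsilon=10^{-3}$. It does not include the $O(\delta_L)$ remainder.

**Table I.** Rate per description, in nats per dimension.

| $(k,K)$ | $r(1)$ | $r'(1)$ | Second-order term |
|---|---|---|---|
| (1, 2) | 1.428 | 0.477 | 0.066 |
| (1, 3) | 1.264 | 0.487 | 0.067 |
| (2, 3) | 0.824 | 0.234 | 0.032 |
| (2, 4) | 0.714 | 0.239 | 0.033 |

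The first row agrees with Corollary 5.1, where $t_*=0.1$ and $\gamma=0.955$. The second-order cost of the sum rate is thus almost twice that of a single description, whose coefficient is $1/2$.

## VII. Conclusion and Discussion

We found the second-order region of Gaussian MD coding with individual and central receivers, and the second-order rate of the symmetric two-level problem. In these cases, up to logarithmic terms, an optimal code fails exactly when the source vector has too much energy.

Two questions remain. We have not determined the coefficient of $(\log L)/L$. For arbitrary receivers, we have not shown that $r_L=r(1)+o(L^{-1/2})$, nor that the exceptional dimensions in Theorem 4.3 can be removed.

## Appendix A. Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* The unit sphere in $\mathbb R^\ell$ has a $1/L$-net with at most $(3L)^\ell$ points. Draw $n=\lceil L^2\log(3L)\rceil+1$ independent Haar-distributed orthogonal matrices. The probability that none of them maps a given net point into the good set is at most $e^{-n/L}<(3L)^{-L}$. Some choice of matrices therefore works for all net points.

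Replace $\theta$ by a nearest net point, map that point into the good set, and encode it. Append the index of the matrix to every description. Each receiver applies the inverse matrix to its reconstruction. Its error is at most $\sqrt{ad_S}+1/L$, and the square of this is at most $(a+C/L)d_S$. ∎

*Proof of Lemma 2.2.* If $\|x\|\le L$, then $g_m\le L^2$. Round $g_m$ down to a multiple $\hat g_m$ of $1/L$, and append it to every description. Encode the direction of block $m$ with its shape code, and multiply the reconstruction by $\hat g_m$. The error on that block is at most $g_m\sqrt{a_md_S}+1/L$. Minkowski's inequality gives (2). If $\|x\|>L$, send $\hat g_m=0$ for all $m$. ∎

## Appendix B. Proofs of the Results of Section III

*Proof of Proposition 3.1.* Put $s=s(R)$, and let $\mathcal G$ be the set of vectors that satisfy (4) and (5) with $R'=R$. Bounded rates keep $\Phi$ in a compact set of nonsingular matrices, so $\mathcal G$ is closed. It lies in the nonnegative orthant and is stable under increasing coordinates.

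Its convex hull is also closed. To see this, take a convergent sequence of convex combinations of $K+1$ points and pass to a subsequence on which the weights converge. Discarding the terms whose weights tend to zero can only lower the limit, and the remaining terms are bounded. By Chen's theorem, $\mathcal R(s)=\operatorname{conv}\mathcal G$.

Choose a coordinatewise minimal point of $\mathcal R(s)$ below $R$. Write it as a combination, with positive weights, of at most $K+1$ points of $\mathcal G$. Each of these points is then minimal too.

A minimal point has all coordinates at most $\frac12\log(s/d_{\min})$. Otherwise one description could be replaced by a single-description code of that rate, which alone satisfies every receiver containing it. This gives the bound $B$. ∎

*Proof of Lemma 3.1.* It suffices to add one vector at a time. Suppose that $m\le K$ matched vectors have Gram matrix $G'$. Their inner products $g$ with a uniform unit vector have density
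$$\frac{\Gamma(\ell/2)}{\pi^{m/2}\Gamma((\ell-m)/2)}(\det G')^{-1/2}\big(1-g^{\mathsf T}G'^{-1}g\big)^{(\ell-m-2)/2}.$$
The last base equals $\det G/\det G'$, where $G$ is the enlarged Gram matrix.

The matching condition confines $g$ to a cube of volume $(2/L)^m$. On that cube, both log-determinants differ by $O(1/L)$ from those of the corresponding submatrices of $\Phi$. Since $\ell\le L$, this changes the density only by a bounded factor. The Gamma ratio lies between $L^{-C}$ and $L^C$, and the lemma follows. ∎

*Proof of Theorem 3.1.* First let $R$ be elementary, and work in dimension $\ell$, where $K+2\le\ell\le L$. Let $C_0$ be the constant of Lemma 3.1, and put $c=2C_0+1$ and $c'=c+C_0+1$.

For each $i$, draw $N_i=\lceil L^ce^{\ell R_i'}\rceil$ independent uniform unit vectors as a codebook. Give each codeword an independent uniform label from a set of size $M_i=\lceil L^{c'}e^{\ell R_i}\rceil$.

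Fix a unit vector $\theta=v_0$. Let $Z$ be the number of $K$-tuples of codewords matched with it, and let $p$ be the matching probability of one tuple. Consider two tuples that share exactly the codewords in a nonempty set $A$. By Lemma 3.1, both are matched with probability at most $p^2L^{2C_0}e^{\ell T(A\cup\{0\})}$. Tuples that share no codeword are independent. Therefore (5) gives
$$\frac{\operatorname{Var}Z}{(EZ)^2}\le\sum_{A\ne\emptyset}\frac{L^{2C_0}e^{\ell T(A\cup\{0\})}}{\prod_{i\in A}N_i}\le\frac{2^K}L.\tag{10}$$

Call a matched tuple *ambiguous* if, for some receiver $S$, another matched family of codewords indexed by $S$ has the same labels. Given the tuple, the expected number of such families that differ from it exactly on $A\subseteq S$ is at most
$$L^{C_0}e^{-\ell(T(S)-T(S\setminus A))}\prod_{i\in A}\frac{N_i}{M_i}\le\frac{2^K}L.$$
Here we used (6). The number $Z'$ of ambiguous matched tuples thus satisfies $EZ'\le EZ/8$ for large $L$.

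By (10) and the inequalities of Chebyshev and Markov, the event $Z\ge EZ/2>Z'$ has probability at least $1/2$. Averaging over $\theta$, we obtain fixed codebooks and labels for which at least half of the sphere has an unambiguous matched tuple.

The encoder sends the labels of such a tuple. Receiver $S$ recovers $(v_i)_{i\in S}$ and outputs $\sum_{i\in S}b_iv_i$, where $b=\Phi_S^{-1}\Phi_{S,0}$. The coefficients are bounded, so the squared error is at most
$$\operatorname{Var}(U_0\mid U_S)/s+C/L\le(1/s+C/L)\,d_S.$$
Lemma 2.1 now gives a shape code with parameter $1/s+C/L$ and $\log M_i\le\ell R_i+C\log L$.

For a general Gaussian point with weights $\lambda_m$, use these codes on blocks of dimension $\lfloor\lambda_mL\rfloor$. Merge any block shorter than $K+2$ with the leftover coordinates. The merged block has bounded dimension, so a net of bounded size is a shape code for it with parameter $1/s$. On the unit sphere $\sum_m(\ell_m/L)g_m^2=1$, and Lemma 2.2 completes the proof. ∎

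## Appendix C. Proof of Theorem 4.1

We need two lemmas that relate shape codes to the rate region.

**Lemma C.1.** If there is a shape code of dimension $L$ with rates $R$ and parameter $a$, then $R+C\delta_L\mathbf 1\in\mathcal R(1/a-C/L)$.

*Proof.* Apply Lemma 2.2, with one block, to a Gaussian vector $Y$ of variance $s$. The event $\|Y\|>L$ contributes at most $E\|Y\|^4/L^2\le C/L^2$ to the mean squared error. The root mean squared error is therefore at most $\sqrt{as\,d_S}+C/L$. This is at most $\sqrt{d_S}$ when $s=1/a-C'/L$ and $C'$ is a large enough constant. ∎

**Lemma C.2.** If $R\in\mathcal R(s)$ and $\eta>0$, then for all large $L$ there is a shape code with rates $R+\eta\mathbf 1$ and parameter $1/s+\eta$.

*Proof.* Take a code of fixed dimension whose rates and expected distortions exceed $R$ and $d_S$ by at most $\eta_1$. Apply it to consecutive blocks of a Gaussian vector of variance $s$, and reproduce the leftover coordinates by zero.

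By the law of large numbers, with probability tending to one the squared norm is at least $s-\eta_1$ and all distortions are at most $d_S+2\eta_1$. Hence these distortion bounds hold on at least half of some sphere of squared radius at least $s-\eta_1$. Rescale that sphere, apply Lemma 2.1, and take $\eta_1$ small. ∎

We can now prove the theorem.

(a) Put $u_0=s(R)+C_1\delta_L$. Suppose that a code with rates $R$ serves all receivers on a fraction at least $1/L$ of some sphere of squared radius $u\ge u_0$. After rescaling, Lemma 2.1 gives a shape code with parameter $1/u_0+C/L$. Lemma C.1 then gives
$$s(R+C\delta_L\mathbf 1)\ge u_0-C/L.$$
Here $C$ does not depend on $C_1$, provided that $L$ is large enough for $u_0\le s(R)+1$. For large $C_1$ this contradicts the Lipschitz property of $s$.

The code therefore fails on a fraction at least $1-1/L$ of every such sphere. Given $\|X\|$, the direction of $X$ is uniform, and (a) follows.

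(b) Combine Theorem 3.1 with (3).

(c) Apply Lemma C.2 to $R-2\eta_1\mathbf 1$ with tolerance $\eta_1$. Then use (3) and the continuity of $s$, taking $\eta_1$ small. ∎

## Appendix D. Proof of Theorem 4.3

Put $\varphi(a)=r(1/a)$. This function is finite and convex, and $\varphi'(1)=-r'(1)$. Let $F(L,a)$ be the least $F\ge0$ for which a shape code of dimension $L$ and parameter $a$ has $\log M_i\le Fw_i$ for all $i$.

Lemmas C.1 and C.2 give $F(L,a)/L\to\varphi(a)$. Since $F$ is monotone in $a$ and $\varphi$ is continuous, the convergence is uniform on $[1/2,2]$. Define
$$r_L=F(L,1)/L,\qquad f(L)=F(L,1)-L\varphi(1)=o(L).$$

The idea is to change the operating point only on a block of length of order $\sqrt L$. The unknown term $f$ then cancels for most $L$.

**Lemma D.1.** For $a_1,a_2\in[1/2,2]$ and $L=L_1+L_2$,
$$F\Big(L,\frac{L_1a_1+L_2a_2+C\sqrt{L_2}}L\Big)\le F(L_1,a_1)+F(L_2,a_2)+C\log L.$$

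*Proof.* For a uniform unit vector, the fraction of the energy in the second block has a beta distribution with mean $L_2/L$ and variance at most $2L_2/L^2$. On at least half of the sphere it is therefore within $2\sqrt{L_2}/L$ of its mean. Apply (2) on that set, and then Lemma 2.1. ∎

For $L\in[N,2N)$, where $N$ is a power of two, and for a positive integer $A$, put $\ell=\ell_A(L)=A\lceil\sqrt N\rceil$.

**Lemma D.2.** There is a set $\mathcal L$ of density one such that, for every fixed $A$, we have $f(L\pm\ell)-f(L)=o(\sqrt L)$ along $\mathcal L$.

*Proof.* Fix $A$, and let $D(n)=f(n+\ell)-f(n)$ for $N-\ell\le n<2N$. For $\eta\in(0,1/2)$ and large $N$, Lemma D.1 gives
$$F(n+\ell,1)\le F(n,1)+F(\ell,1-\eta)+C\log N.$$
Letting $\eta$ be small shows that $D(n)\le o(\ell)$, uniformly in $n$.

The sum of the $D(n)$ telescopes to $2\ell$ values of $f$, so it is $o(\ell N)$. Together with the upper bound, this gives $\sum_n|D(n)|=o(\ell N)$. By Markov's inequality, $|D(L)|+|D(L-\ell)|=o(\ell)$ for all but $o(N)$ values of $L\in[N,2N)$.

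Finally, choose $A_N\to\infty$ so slowly that this holds simultaneously for all $A\le A_N$. Let $\mathcal L$ consist of the values of $L$ that remain. ∎

**Lemma D.3.** If $a_L=1-z/\sqrt L+o(L^{-1/2})$, then along $\mathcal L$,
$$F(L,a_L)=F(L,1)+z\,r'(1)\sqrt L+o(\sqrt L).$$

*Proof.* Fix $A$ large and $\eta>0$ small, and put $b_\pm=1\pm z\sqrt L/\ell-\eta$. For large $L$, Lemma D.1 gives
$$F(L,a_L)\le F(L-\ell,1)+F(\ell,b_-)+C\log L,$$
$$F(L+\ell,1)\le F(L,a_L)+F(\ell,b_+)+C\log L.$$
In both cases the margin $\eta\ell$ absorbs the terms $C\sqrt\ell$ and $o(\sqrt L)$.

Using Lemma D.2 and $F(\ell,b)=\ell\varphi(b)+o(\ell)$, we obtain
$$\ell\big(\varphi(1)-\varphi(b_+)\big)-o(\sqrt L)\le F(L,a_L)-F(L,1)\le\ell\big(\varphi(b_-)-\varphi(1)\big)+o(\sqrt L).$$
Note that $A/2\le\ell/\sqrt L\le2A$. Divide by $\sqrt L$, and let $L\to\infty$, then $\eta\to0$, then $A\to\infty$. Both bounds tend to $-z\varphi'(1)=z\,r'(1)$. ∎

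We can now prove the theorem. Put $u_L=1+z/\sqrt L$.

If $z>\sqrt2\,Q^{-1}(\varepsilon)$, then (1) and (3) give
$$Lr^*(L,\varepsilon)\le F(L,1/u_L)+C\log L.$$

If $z<\sqrt2\,Q^{-1}(\varepsilon)$, then $(1-1/L)P_L(u_L)>\varepsilon$ for large $L$. Any code whose failure probability is sufficiently close to $\varepsilon$, or smaller, must then serve all receivers on a fraction at least $1/L$ of some sphere of squared radius at least $u_L$. Lemma 2.1 gives
$$F(L,1/u_L+C/L)\le Lr^*(L,\varepsilon)+C\log L.$$

Apply Lemma D.3 to both bounds, and let $z\to\sqrt2\,Q^{-1}(\varepsilon)$. ∎
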